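\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\begin{center}
{\Large Passage through exceptional point: When is it unitary?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Znojil conjectured that an exceptional point (EP) can be a unitary interface between two quasi-Hermitian phases. He supported this by matching the Bose-Hubbard (BH) and discrete anharmonic-oscillator (AO) Hamiltonians. We follow the states through the EP, using the Schr\"odinger equation in the limit of slow driving, and obtain three results valid at every dimension $N\ge2$. First, any two phases ending at an EP of order $N$ can be joined unitarily, by an arbitrarily small isospectral deformation and a suitable time dependence. Second, the BH $\leftrightarrow$ AO passage is solved in closed form. The six original scenarios distort the ratios of norms by a factor of at least $3^{N-1}$, whatever the metrics, but an explicit deformation removes the distortion. Third, an analytic Hamiltonian whose levels cross with distinct slopes never passes through an EP unitarily.

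\subsection*{Keywords}

quasi-Hermitian Hamiltonians; exceptional points; adiabatic theorem; phase transitions; solvable models

\section{Introduction}

A matrix Hamiltonian with a real and simple spectrum is quasi-Hermitian: it obeys $H^\dagger\Theta=\Theta H$ for a positive definite metric $\Theta$ \cite{Geyer}. No such metric exists at an exceptional point (EP). In \cite{passage} Znojil proposed that a system might nevertheless cross an EP and emerge in another unitary phase. He called this a phase transition of the third kind, and he exhibited six continuous matchings of the Bose-Hubbard (BH, \cite{Uwe}) and anharmonic-oscillator (AO, \cite{maximal}) matrices. His theorem concerns this one pair of models, and it matches their Hamiltonians only. The states are not propagated through the EP, and the applicability of the adiabatic theorem is left open. Related work describes the real-spectrum corridors leading to various EPs \cite{corridors,clustered,four,three}.

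The known dynamical results are mostly negative. Landau-Zener sweeps through a pair of EPs, with complex energies in between, lose the initial populations in the slow limit \cite{Longstaff,Melanathuru}. An oscillator whose frequency vanishes like a power of time ends up squeezed, however slowly it is driven \cite{Bachmann,Dodonov}. The non-Hermitian adiabatic theorems of \cite{Nenciu,Schmid} need either a gap or spectral projectors which stay regular at the crossing, and both fail when eigenvectors coalesce. Adiabaticity has been restored along loops which encircle an EP \cite{Arkhipov}, and by counterdiabatic terms which depend on the speed \cite{Berry,Shrestha}. Finally, Ju and Huang \cite{Ju} showed that evolution across an EP is reversible. Their metric is transported with the states and need not hermitize the instantaneous Hamiltonian.

We ask whether a fixed, speed-independent Hamiltonian can carry all states through a Jordan block so that the quasi-Hermitian inner products before and after the passage agree. The question is made precise in section \ref{sdef}. In section \ref{sgen} we answer it affirmatively for an arbitrary pair of phases (Theorem \ref{general}). Section \ref{sbh} contains the closed-form solution of the BH $\leftrightarrow$ AO case (Theorem \ref{bhao}). In section \ref{sana} we prove that the answer is negative for analytic transversal crossings (Theorem \ref{nogo}). Sections \ref{sdis} and \ref{ssum} discuss and summarize the results.

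\section{Slow passages\label{sdef}}

\subsection{Unitarity and transparency}

By a \emph{passage} we mean a continuous $N$ by $N$ matrix function $H(t)$, $|t|\le T$, which is smooth and has a real simple spectrum for $t\ne0$. We are interested in the case in which $H(0)$ is not diagonalizable. Let $U_\ep(t,t')$ be the propagator of
\begin{equation}
 \ii\ep\,\partial_t\psi=H(t)\,\psi ,
 \label{se}
\end{equation}
where $\ep>0$ is the speed of the process. Neither $H$ nor the metrics will be allowed to depend on $\ep$.

For $t\neq0$ write $H\Phi=\Phi E$ with $E=\diag(E_1,\dots,E_N)$. The invertible matrix of eigenvectors $\Phi(t)$ is a \emph{frame}. It is \emph{parallel} if $\Sigma=\Phi^{-1}\dot\Phi$ has zero diagonal. Any frames chosen at $t=\pm T$ extend uniquely to parallel frames on the two sides of $t=0$. The metrics of $H(t)$ are exactly the matrices $\Theta=(\Phi\Phi^\dagger)^{-1}$. Put $\varphi(t)=\int_0^tE$ and describe a state by its amplitudes $e^{\ii\varphi/\ep}\Phi^{-1}\psi$ in a parallel frame. The initial amplitudes are mapped to the final ones by
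\begin{equation}
 S_\ep=e^{\ii\varphi(T)/\ep}\,\Phi(T)^{-1}\,U_\ep(T,-T)\,\Phi(-T)\,e^{-\ii\varphi(-T)/\ep}.
\end{equation}
We call the passage \emph{unitary} if, for some metrics of $H(\pm T)$,
\begin{equation}
 \lim_{\ep\to0}\,U_\ep(T,-T)^\dagger\,\Theta(T)\,U_\ep(T,-T)=\Theta(-T).
 \label{unit}
\end{equation}
Equivalently, $S_\ep^\dagger S_\ep\to I$ in some parallel frames. We call it \emph{transparent} if, in addition, the off-diagonal part of $S_\ep$ tends to zero. Transparency means that the adiabatic theorem holds across $t=0$.

\subsection{Evolution away from the interface ($t\neq0$)}

We need two standard estimates (cf. \cite{Nenciu,CL}), and we include their proofs. For a parallel frame define $W_{jj}=0$ and $W_{jk}=\ii\Sigma_{jk}/(E_j-E_k)$.

\begin{lemma}\label{adia}
(a) On a compact real interval not containing $0$, let
\[
 \rho=\ep\max\|W\|+\ep\int\bigl(\|\Sigma W\|+\|\dot W\|\bigr)\,dt\le\tfrac12 .
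\]
Then the amplitudes evolve on this interval by a matrix $I+O(\rho)$, with an absolute implied constant.

(b) Let $H$ be holomorphic, with distinct eigenvalues, near a segment in the complex $t$-plane along which every ${\rm Im}\,(\varphi_k-\varphi_j)$ is monotone. Then (\ref{se}) has a fundamental solution of the form $\Phi\,(I+O(\ep))\,e^{-\ii\varphi/\ep}$, uniformly on the segment.
\end{lemma}

\begin{proof}
Since $-\ii[E,W]=\Sigma$, the substitution $\psi=\Phi(I+\ep W)u$ gives
\[
 \dot u=-\frac{\ii}{\ep}Eu+\ep Bu,\qquad B=-(I+\ep W)^{-1}(\Sigma W+\dot W).
\]
In (a), $E$ is real and $\ep\int\|B\|\le2\rho$, so Gronwall's inequality applies. In (b), seek the $j$th column as $u=e^{-\ii\varphi_j/\ep}v$, where
\[
 v_k(t)=\delta_{kj}+\ep\int_{t_{kj}}^t e^{-\ii[(\varphi_k-\varphi_j)(t)-(\varphi_k-\varphi_j)(t')]/\ep}\,(Bv)_k(t')\,dt'.
\]
Take for $t_{kj}$ an endpoint at which ${\rm Im}\,(\varphi_k-\varphi_j)$ is largest. The exponential then has modulus at most one, so the integral operator has norm $O(\ep)$.
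\end{proof}

By (a), decreasing $T$ multiplies $S_\ep$ on both sides by $I+O(\ep)$. Unitarity and transparency therefore depend only on $H$ near $t=0$.

\section{Transmutations between arbitrary phases\label{sgen}}

\subsection{Existence of a transparent passage}

Let $J=\sum_k|k\rangle\langle k+1|$ be the nilpotent $N$ by $N$ Jordan block. A \emph{phase} is a continuous family $H(g)$, $0\le g\le1$, with $H(0)=J$, which is smooth and has a real simple spectrum for $g>0$. Any EP of order $N$ is brought to $J$ by an energy shift and a constant transition matrix, as in \cite{passage}. We assume nothing about the rates at which the levels merge.

\begin{thm}\label{general}
Let $H^{(\pm)}(g)$ be any two phases, with their levels labelled in any order. Let $\Phi_\pm$ be any frames of $H^{(\pm)}(1)$ with determinant one, and let $0<\delta<1$. There exist continuous matrices $R^{(\pm)}(g)$ with
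\begin{equation}
 R^{(\pm)}(0)=R^{(\pm)}(1)=I,\qquad \|R^{(\pm)}(g)-I\|<\delta,
 \label{small}
\end{equation}
and an increasing homeomorphism $g(t)$ of $[0,1]$, such that
\begin{equation}
 H(\pm t)=R^{(\pm)}(g)\,H^{(\pm)}(g)\,R^{(\pm)}(g)^{-1},\qquad g=g(t),
 \label{glued}
\end{equation}
is a passage with $H(0)=J$, and $S_\ep\to I$ in the parallel frames with $\Phi(\pm1)=\Phi_\pm$.
\end{thm}

In particular, (\ref{unit}) can be achieved for any prescribed initial and final metrics with equal determinants. This restriction is necessary, because ${\rm tr}\,H$ is real and hence $|\det U_\ep|=1$.

\subsection{Matching of eigenvectors}

The two frames degenerate at the EP. We first make them degenerate in the same way.

\begin{lemma}\label{match}
There are continuous $R^{(\pm)}$, smooth for $g>0$ and satisfying (\ref{small}), for which the parallel frames $\Phi^{(\pm)}(g)$ of $R^{(\pm)}H^{(\pm)}[R^{(\pm)}]^{-1}$ with $\Phi^{(\pm)}(1)=\Phi_\pm$ obey
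\begin{equation}
 \lim_{g\to0}\,\Phi^{(+)}(g)^{-1}\,\Phi^{(-)}(g)=I.
 \label{overlap}
\end{equation}
\end{lemma}

\begin{proof}
We omit the superscripts when the two sides are treated alike.

\emph{Step 1: isospectral chains with a common coupling.} Consider the real symmetric matrix $X=\diag(a)+\eta(J+J^T)$. At $\eta=0$ and $\diag(a)=E(g)$, $g>0$, its eigenvalues are simple, and their Jacobian with respect to $a$ is the identity. The implicit function theorem gives smooth $a(g,\eta)$ and $V(g,\eta)\in SO(N)$, defined near $(0,1]\times\{0\}$, with
\[
 XV=VE(g),\qquad \diag\,a(g,0)=E(g),\qquad V(g,0)=I.
\]
Choose one smooth function $0<\eta(g)\le g$ so small that $\|V-I\|\le g$ and $\|\diag(a)-E\|\le g$ on both sides. Put $D=\diag(\eta^{k-(N+1)/2})_{k=1}^N$. Then
\[
 K=DXD^{-1}=J+\diag(a)+\eta^2J^T
\]
is isospectral to $H(g)$, tends to $J$ as $g\to0$, and has the frame $DV$ of determinant one. The singular factor $D$ is the same on both sides, so $(DV^{(+)})^{-1}DV^{(-)}\to I$.

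\emph{Step 2: a similarity close to the identity.} For a matrix $A$, let $Z(A)$ have the columns $A^{N-1}|N\rangle,\dots,A|N\rangle,|N\rangle$. We have $Z(J)=I$, and for $A$ near $J$,
\begin{equation}
 A=Z(A)\,C\,Z(A)^{-1},
 \label{comp}
\end{equation}
where the companion matrix $C$ depends only on the spectrum of $A$. Thus $R_0=Z(K)Z(H)^{-1}$ tends to $I$ as $g\to0$, and $R_0HR_0^{-1}=K$. Put $R_1=I+\chi(R_0-I)$, where the smooth cutoff $0\le\chi(g)\le1$ equals one near $g=0$. Choose its support so small that $\|R_1-I\|<\delta/2$ and $R_1(1)=I$. The complex diagonal matrices of determinant one form a connected group. Hence $R_1HR_1^{-1}$ has a smooth frame $F(g)$ of determinant one, equal to $DV$ for small $g$ and to $\Phi_\pm$ at $g=1$.

\emph{Step 3: making the frame parallel.} Rescaling the columns of $F$ could destroy the matching, so we deform the path instead. The idea is that of Chow's theorem \cite{Chow}.

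Every element of $SL(N,\mathbb C)$ close to $I$ is a product of a bounded number of factors $I+\zeta|j\rangle\langle k|$ with $j\ne k$ and small $\zeta$. Indeed, Gauss elimination reduces this to diagonal matrices, which are handled, two entries at a time, by
\[
 \begin{pmatrix}1&\zeta\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}
 =\begin{pmatrix}1&0\\ \zeta/p&1\end{pmatrix}
 \begin{pmatrix}p&0\\0&1/p\end{pmatrix}
 \begin{pmatrix}1&\zeta/p\\0&1\end{pmatrix},\qquad p=1+\zeta^2 .
\]
Take a partition $1=g_0>g_1>\dots\to0$ and factorize each $F(g_n)^{-1}F(g_{n+1})$ in this way. Let $\Phi$ move from $F(g_n)$ to $F(g_{n+1})$ by switching on the factors one at a time, from left to right. Use smooth switching functions which are constant near their endpoints. At each instant $\Phi^{-1}\partial_g\Phi$ is a multiple of some $|j\rangle\langle k|$, so its diagonal vanishes. If the partition is fine enough on each interval $[2^{-n-1},2^{-n}]$, then
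\[
 \|F^{-1}\Phi-I\|<\delta g/4,\qquad \|\Phi F^{-1}-I\|<\delta g/4 .
\]
Now $R=\Phi F^{-1}R_1$ satisfies (\ref{small}), and $\Phi$ is a parallel frame of $RHR^{-1}$. Relation (\ref{overlap}) follows from Step 1 and $F^{-1}\Phi\to I$.
\end{proof}

\subsection{Choice of the time dependence}

We now choose $g(t)$ so that, when the adiabatic estimate ceases to apply, the Hamiltonian may already be treated as constant on each side.

\begin{proof}[Proof of Theorem \ref{general}]
Take $R^{(\pm)}$ from Lemma \ref{match}, write $H$ for the deformed families, and put $x=1/g\ge1$. Let $\hat\Sigma$ and $\hat W$ denote $\Sigma$ and $W$ formed with $\partial_x$ in place of $\partial_t$. Choose a smooth nondecreasing $M(x)\ge x$ which bounds, on $[1,x+1]$ and on both sides, the norms of
\[
 \Phi,\quad \Phi^{-1},\quad \partial_xH,\quad \partial_xE,\quad \hat\Sigma,\quad \hat W,\quad \partial_x\hat W .
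\]
Define $g(t)$ by inverting
\begin{equation}
 t(x)=\exp\Bigl(-\int_1^xM(y)^8\,dy\Bigr).
 \label{sched}
\end{equation}
For small $\ep$ the equation $t(x)=\ep M(x)^4$ has a unique root $x_*$. Write $t_*=t(x_*)$ and $M_*=M(x_*)$. Both $x_*$ and $M_*$ tend to infinity as $\ep\to0$.

\emph{The region $t_*\le|t|\le1$.} Put $v=|dx/dt|=1/(t(x)M^8)$. Up to a sign, $\Sigma=v\hat\Sigma$ and $W=v\hat W$. On $[1,x_*]$ the function $v$ is a product of two positive monotone functions, bounded by $1/t_*$ and by $1$. So $v\le1/t_*$, and its total variation is at most $2/t_*$. Integrating in $x$ and using $x_*\le M_*$, we obtain
\[
 \rho=O(\ep M_*^3/t_*)=O(1/M_*).
\]
By Lemma \ref{adia}(a), the amplitudes evolve here by $I+O(1/M_*)$.

\emph{The region $|t|\le t_*$.} For $x\ge x_*$ we have $t(x)\le t_*e^{-M_*^8(x-x_*)}$, whence
\[
 \int_0^{t_*}(x(t)-x_*)\,dt=\int_{x_*}^\infty t(x)\,dx\le\frac{t_*}{M_*^8}=\frac{\ep}{M_*^4}.
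\]
Moreover, $\|H(x)-H(x_*)\|+\|E(x)-E(x_*)\|=O(M_*(x-x_*))$. This follows from the derivative bounds when $x\le x_*+1$, and from the boundedness of $H$ and $E$ otherwise. In the constant frames $\Phi_*^{(\pm)}$ taken at $x=x_*$ we therefore have
\[
 \frac1\ep\int_0^{t_*}\bigl\|[\Phi_*^{(\pm)}]^{-1}H(\pm t)\,\Phi_*^{(\pm)}-E(\pm t)\bigr\|\,dt=O(1/M_*).
\]
Since $E$ is real, Duhamel's formula gives
\begin{align*}
 [\Phi_*^{(+)}]^{-1}\,U_\ep(t_*,0)\,\Phi_*^{(+)}&=e^{-\ii\varphi(t_*)/\ep}+O(1/M_*),\\
 [\Phi_*^{(-)}]^{-1}\,U_\ep(0,-t_*)\,\Phi_*^{(-)}&=e^{\ii\varphi(-t_*)/\ep}+O(1/M_*).
\end{align*}
Combining the regions, we find
\[
 S_\ep=\bigl(I+O(1/M_*)\bigr)\,[\Phi_*^{(+)}]^{-1}\Phi_*^{(-)}\,\bigl(I+O(1/M_*)\bigr),
\]
which tends to $I$ by (\ref{overlap}).
\end{proof}

\section{Closed-form solution (BH $\leftrightarrow$ AO case)\label{sbh}}

The function $g(t)$ defined by (\ref{sched}) vanishes more slowly than any power of $t$. For the models of \cite{passage} we can treat every power law explicitly.

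\subsection{The Hamiltonians and their twist}

Let $q\mapsto\Sym(q)$ be the $(N-1)$th symmetric power of $GL(2,\mathbb C)$, and let $h\mapsto h^{[N]}$ be the associated representation of traceless $2$ by $2$ matrices. Thus $\sigma_z^{[N]}=\diag(N-1,N-3,\dots,1-N)$, and $\sigma_x^{[N]}$ is tridiagonal with couplings $\sqrt{n(N-n)}$. This reduction to $N=2$ is also used in \cite{Uwe,Melanathuru}. The two models are
\[
 H_{(BH)}=(\sigma_x-\ii z\sigma_z)^{[N]},\qquad
 H_{(AO)}=\bigl(-\sigma_z+\ii\sqrt{1-\gamma}\,\sigma_y\bigr)^{[N]},
\]
with $\gamma=\lambda+\dots+\lambda^{\lfloor N/2\rfloor-1}$. For $N\le3$, where this sum is empty, we take $\gamma=\lambda$. Put $g=\sqrt{1-z^2}$ or $g=\sqrt\gamma$, respectively, and $y=1-\sqrt{1-g^2}$. At $N=2$ the transition matrices of \cite{passage} are
\[
 Q^{(2)}_{(BH)}=\begin{pmatrix}-\ii&1\\1&0\end{pmatrix},\qquad
 Q^{(2)}_{(AO)}=\begin{pmatrix}-1&1\\-1&0\end{pmatrix}.
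\]
The corresponding matrices $Q^{-1}HQ$ have the eigenvalues $\pm g$ and read
\[
 h_{(BH)}=\begin{pmatrix}-\ii y&1\\2y&\ii y\end{pmatrix},\qquad
 h_{(AO)}=\begin{pmatrix}y&1-y\\2y&-y\end{pmatrix}.
\]
Let $\Delta$ be the diagonal matrix with $\Delta_{NN}=1$ and $\Delta^{-1}(|1\rangle\langle2|)^{[N]}\Delta=J$. The transition matrices of \cite{passage} are $Q^{(N)}=\Sym(Q^{(2)})\Delta$ for both models. Indeed, both sides solve $HQ=QJ$ at the EP and have the last column $|1\rangle$, which determines the solution. Each of the six scenarios is therefore, up to a constant similarity, of the form $h(t)^{[N]}$, with $h=h_{(BH)}$ on one side of $t=0$ and $h=h_{(AO)}$ on the other.

We enlarge this family by a twist with a real parameter $c$,
\begin{equation}
 H_c(t)=\bigl(r\,h\,r^{-1}\bigr)^{[N]},\qquad
 r(t)=\begin{pmatrix}1&0\\ \ii c\,{\rm sgn}(t)\,g(t)&1\end{pmatrix}.
 \label{twist}
\end{equation}
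The twist preserves the spectrum, the tridiagonal form and the Hamiltonian at $t=0$. For $\pm t>0$ we let $g(t)=|t|^\alpha\kappa_\pm(t)$, where $\alpha>0$, $\kappa_\pm$ is smooth up to $t=0$, and $k_\pm=\kappa_\pm(0)>0$. We take $T$ so small that $0<g<1$ for $t\neq0$. Define
\begin{equation}
 \nu=\frac{\alpha}{1+\alpha},\qquad \mu=\Bigl(\frac{k_+}{k_-}\Bigr)^{1-\nu},\qquad
 b=\frac{\cos\pi\nu-e^{-\pi\nu c}}{\sin\pi\nu},
\end{equation}
and let $\vartheta\ge0$ be given by
\begin{equation}
 \sinh^2\vartheta=\frac{(1+\mu)^2\,b^2+(1-\mu)^2}{4\mu}.
 \label{theta}
\end{equation}

\subsection{Matrix $S_\ep$ at $N=2$}

\begin{lemma}\label{two}
At $N=2$, in suitable parallel frames, $S_\ep=d_\ep\,e^{\vartheta\sigma_x}\,d'_\ep+o(1)$ with diagonal unitary matrices $d_\ep$ and $d'_\ep$.
\end{lemma}

\begin{proof}
\emph{Step 1: the outer region.} Put $D(g)=\diag(g^{-1/2},g^{1/2})$. For $\pm t>0$,
\[
 H_c=g\,D(g)A_\pm(g)D(g)^{-1},\qquad A_\pm(0)=r_\pm\sigma_xr_\pm^{-1},\qquad
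 r_\pm=\begin{pmatrix}1&0\\ \pm\ii c&1\end{pmatrix},
\]
where $A_\pm$ is analytic and has the eigenvalues $1$ and $-1$. Take an analytic frame $V_\pm(g)$ of $A_\pm$ with
\[
 V_\pm(0)=r_\pm\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
The matrix $(DV_\pm)^{-1}\partial_g(DV_\pm)$ has a simple pole with residue $-\frac12V_\pm(0)^{-1}\sigma_zV_\pm(0)$. The diagonal part of this residue is $\pm\ii c\sigma_z/2$. After absorbing into $V_\pm$ an analytic diagonal factor equal to $I$ at $g=0$, we get the parallel frame
\begin{equation}
 \Phi=D(g)\,V_\pm(g)\,g^{\mp\ii c\sigma_z/2}.
 \label{frame}
\end{equation}
The last factor is unitary, so $\Sigma=O(|t|^{-1})$ and $\dot\Sigma=O(t^{-2})$. Hence $W=O(|t|^{-1-\alpha})$, while $\Sigma W$ and $\dot W$ are $O(|t|^{-2-\alpha})$. By Lemma \ref{adia}(a), for large $L$ the amplitudes evolve by $I+O(L^{-1-\alpha})$ in the region $|t|\ge L\ep^{1-\nu}$, uniformly in $\ep$.

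\emph{Step 2: the inner equation.} Put $t=\ep^{1-\nu}\tau$, $\psi=D(\ep^\nu)\xi$ and $\hat g=\ep^{-\nu}g$. Equation (\ref{se}) becomes
\[
 \ii\partial_\tau\xi=\hat g\,D(\hat g)A_\pm(g)D(\hat g)^{-1}\xi .
\]
On $|\tau|\le L$ we have, uniformly, $g\to0$ and $\hat g\to\omega=k_\pm|\tau|^\alpha$. The coefficient matrix is polynomial in $\hat g$, so it converges uniformly, and so does the propagator. The limiting equation is solved by $\xi=(u,\ \ii u'+\ii c\,{\rm sgn}(\tau)\,\omega u)^T$, where $u$ and $u'$ are continuous and
\begin{equation}
 u''+\bigl(k_\pm^2|\tau|^{2\alpha}+c\,\alpha k_\pm|\tau|^{\alpha-1}\bigr)u=0 .
 \label{osc}
\end{equation}

\emph{Step 3: its solution.} Let $\tau>0$, write $k$ for $k_\pm$, and put $s=k\tau^{1+\alpha}/(1+\alpha)$. The substitution $u=e^{-\ii s}w(\zeta)$, $\zeta=2\ii s$, turns (\ref{osc}) into Kummer's equation
\[
 \zeta w''+(\nu-\zeta)w'-aw=0,\qquad a=\nu(1+\ii c)/2 .
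\]
Its Tricomi solution \cite[13.2.42, 13.7.3]{DLMF} satisfies $w\sim\zeta^{-a}$ and $w'/w\to0$ at infinity, while near zero
\[
 w=\frac{\Gamma(1-\nu)}{\Gamma(a-\nu+1)}+\frac{\Gamma(\nu-1)}{\Gamma(a)}\,\zeta^{1-\nu}+O(\zeta).
\]
Let $f_\pm(\tau)$ be the resulting $u$, scaled so that $\omega|f_\pm|^2\to1$ at infinity. Then $f_\pm'\sim-\ii\omega f_\pm$, and the conserved Wronskian is ${\rm Im}\,(\bar f_\pm f'_\pm)=-1$.

Now $\zeta^{1-\nu}=(2\ii k/(1+\alpha))^{1-\nu}\tau$ and $\Gamma(\nu-1)<0$. Since $a-\nu+1=1-\bar a$, the reflection formula shows that $\Gamma(a-\nu+1)/\Gamma(a)$ is a positive multiple of $\sin\pi a$. So $m_\pm=f_\pm'(0)/f_\pm(0)$ is a positive multiple of
\[
 -\ii e^{-\ii\pi\nu/2}\sin\pi a=\tfrac12\,e^{\pi\nu c/2}\bigl(e^{-\ii\pi\nu}-e^{-\pi\nu c}\bigr).
\]
Thus $m_\pm=C\,k_\pm^{1-\nu}(b-\ii)$, with the same $C>0$ on both sides.

\emph{Step 4: matching.} The solution equal to $\bar f_-(-\tau)$ for $\tau<0$ continues to $\tau>0$ as $pf_++q\bar f_+$. Evaluating Wronskians at $\tau=0$, and using $|f_\pm(0)|^2\,{\rm Im}\,m_\pm=-1$, we find
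\[
 |p|^2-|q|^2=1,\qquad
 |q|^2=\frac{|m_++\bar m_-|^2}{4\,{\rm Im}\,m_+\,{\rm Im}\,m_-}=\sinh^2\vartheta .
\]
Equation (\ref{osc}) is real, so the complex conjugate solution continues as $\bar qf_++\bar p\bar f_+$. The connection matrix is therefore $e^{\vartheta\sigma_x}$ up to diagonal unitary factors.

A normalized solution with $u'\sim-\ii\omega u$ has $D(\omega)^{-1}\xi\to r_\pm(1,1)^T$, up to a phase. Its conjugate gives $r_\pm(1,-1)^T$. By (\ref{frame}), these solutions have asymptotically unit amplitude in the first and in the second level, respectively. Letting first $\ep\to0$ and then $L\to\infty$ completes the proof.
\end{proof}

At $c=0$ and $\mu=1$ we get $\sinh\vartheta=\tan(\pi\nu/2)$, which is the known squeezing of an oscillator with vanishing frequency \cite{Bachmann,Dodonov}. The new point is that the twist can cancel it.

\subsection{Matrix $S_\ep$ at all $N$}

\begin{thm}\label{bhao}
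For every $N\ge2$ the passage (\ref{twist}) has, in suitable parallel frames,
\[
 S_\ep=d_\ep\,\exp\bigl(\vartheta\,\sigma_x^{[N]}\bigr)\,d'_\ep+o(1)
\]
with diagonal unitary $d_\ep$ and $d'_\ep$. For every choice of the metrics,
\begin{equation}
 \liminf_{\ep\to0}\,\|S_\ep\|\,\|S_\ep^{-1}\|\ge e^{2(N-1)\vartheta},
 \label{cond}
\end{equation}
and the frames above give equality. The passage is unitary if and only if
\begin{equation}
 \alpha<1,\qquad k_+=k_-,\qquad c=-\frac{\ln\cos\pi\nu}{\pi\nu}.
 \label{crit}
\end{equation}
In that case it is transparent.
\end{thm}

\begin{proof}
The representation $\Sym$ maps propagators to propagators and preserves diagonal unitary matrices. It maps parallel frames to parallel frames, because $\Sigma^{[N]}$ has zero diagonal when $\Sigma$ does. The first claim now follows from Lemma \ref{two}.

The positive matrix $S_0=\exp(\vartheta\sigma_x^{[N]})$ has the extreme eigenvalues $e^{\pm(N-1)\vartheta}$, which gives the equality. A change of metrics replaces $S_0$ by $\tilde S=D_1S_0D_2$, with invertible diagonal $D_1$ and $D_2$. The diagonal sign matrix $P=\Sym(\sigma_z)$ obeys $PS_0P=S_0^{-1}$. Hence
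\[
 \tilde S^{-1}P\tilde SP=D_2^{-1}S_0^{-2}D_2
\]
(cf. \cite{Bauer} for this device). The left side has norm at most $\|\tilde S\|\,\|\tilde S^{-1}\|$, and the right side has spectral radius $e^{2(N-1)\vartheta}$. This proves (\ref{cond}).

Unitarity is thus equivalent to $\vartheta=0$, that is, to $\mu=1$ and $e^{-\pi\nu c}=\cos\pi\nu$. The last equation has a real solution exactly when $\nu<1/2$.
\end{proof}

The six scenarios of \cite{passage} use $z=1-|t|$ and $\lambda=|t|$. They have $c=0$, $\alpha=1/2$ and $\{k_+,k_-\}=\{1,\sqrt2\}$, so that
\[
 \sinh^2\vartheta=\tfrac13\bigl(2^{1/3}+2^{-1/3}-1\bigr).
\]
For these or any other linear rates, $\sinh^2\vartheta\ge b^2=1/3$ and hence $e^{2\vartheta}\ge3$. Whatever the metrics, two suitable states of equal initial norm leave the EP with norms in a limiting ratio of at least $3^{N-1}$. By (\ref{crit}), on the other hand, the choice
\begin{equation}
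 z=1+t\quad(t<0),\qquad \lambda=2t\quad(t>0),\qquad c=\frac{3\ln2}{\pi}
\end{equation}
makes the BH $\to$ AO passage transparent at every $N$.

\subsection{Consequence for other models}

The solvable passage can be inserted into any other one.

\begin{cor}\label{dense}
Let $H$ be a passage with $H(0)=J$, let $0<\alpha<1$ and let $\delta>0$. There is a transparent passage $\tilde H$, H\"older continuous with exponent $\alpha$, such that $\tilde H(0)=J$, $\|\tilde H-H\|<\delta$ everywhere, and $\tilde H=H$ for $|t|\ge\delta$.
\end{cor}

\begin{proof}
Take $H'=\Delta^{-1}H_c\Delta$, with $g=|t|^\alpha$ and with $c$ from (\ref{crit}). It is transparent and $\alpha$-H\"older, and $H'(0)=J$. Near $t=0$ write $H$ and $H'$ in the form (\ref{comp}). Interpolate linearly between their matrices $Z$, and between their increasingly ordered eigenvalues, with a smooth cutoff which selects $H'$ near $t=0$. The interpolated eigenvalues stay real and distinct for $t\ne0$. If the cutoff has small enough support, $Z$ stays near $I$ and $C$ stays near $J$ there, which gives the bound. The result is transparent because it equals $H'$ near $t=0$.
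\end{proof}

\section{Analytic passages\label{sana}}

In Theorem \ref{bhao} unitarity is lost at $\alpha=1$, where the levels cross linearly. For analytic Hamiltonians this obstruction is independent of the model and of the Jordan structure.

\begin{thm}\label{nogo}
Let a passage $H(t)$ be analytic at $t=0$, with eigenvalues $E_j(t)=e_jt+o(t)$ and $e_1<\dots<e_N$. It is unitary if and only if $H(0)$ is diagonalizable, that is, $H(0)=0$. If $H(0)\ne0$, then (\ref{unit}) fails for all metrics and along every sequence $\ep\to0$.
\end{thm}

The ``if'' part is the classical crossing argument of Born and Fock \cite{Born}. For the converse we show that unitarity forces the spectral projectors to be integrable. We adapt two ideas from inverse scattering: the triangularly normalized solutions of Beals and Coifman \cite{Beals}, and the contour integral in Zhou's vanishing lemma \cite{Zhou}.

\begin{proof}
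The coefficients of the characteristic polynomial of $H(t)/t$ are meromorphic at $t=0$ and bounded on the real axis. They are therefore holomorphic. The roots $e_j$ at $t=0$ are simple, so each $E_j(t)/t$ is holomorphic too.

If $H(0)=0$, then $H/t$ has a holomorphic parallel frame. The amplitudes evolve by $I+O(\sqrt\ep)$ on $|t|\le\sqrt\ep$, because $\Sigma$ is bounded. Lemma \ref{adia}(a) gives the same estimate outside this interval, so $S_\ep\to I$.

Conversely, suppose that $S_\ep^\dagger S_\ep\to I$ along a sequence. All bounds below are uniform along its tail.

\emph{Step 1: solutions on the sides of a square.} Decrease $T$ so that $H$ and $E$ are holomorphic near the square $|{\rm Re}\,t|,|{\rm Im}\,t|\le T$, and so that there
\[
 |E_k-E_j-(e_k-e_j)t|\le\tfrac12\,|(e_k-e_j)t| .
\]
For $k>j$ the function $\omega_{kj}={\rm Im}\,(\varphi_k-\varphi_j)$ vanishes on the real axis. It increases upwards on the right side and decreases upwards on the left side. It increases to the right on the top side and decreases to the right on the bottom side. Thus Lemma \ref{adia}(b) applies on each side, and each solution extends holomorphically to the whole square. For a constant matrix $G$ we write
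\[
 G[t]=e^{-\ii\varphi(t)/\ep}\,G\,e^{\ii\varphi(t)/\ep},\qquad
 |G[t]_{kj}|=|G_{kj}|\,e^{\omega_{kj}(t)/\ep}.
\]
Let $Y_R$ and $Y_L$ be the solutions attached to the right and left sides, in the parallel frames continuing those on the real axis. Define $S$ by $Y_L=Y_RS$. Evaluation at $t=\pm T$ gives $S=(I+O(\ep))S_\ep(I+O(\ep))$, so $S^\dagger S\to I$.

\emph{Step 2: triangular connection matrices.} Continue the right frame along the top side, from the right corner $p$ to the left corner $p'$, and let $Y$ be the corresponding solution. Then $Y=Y_RG=Y_LG'$ with
\[
 G[p]=I+O(\ep),\qquad G'[p']=d+O(\ep).
\]
Here $d$ is the invertible, $\ep$-independent diagonal matrix relating the two frames at $p'$.

We seek a matrix $X$ with unit diagonal such that $GX$ is upper triangular and $G'X$ is lower triangular. Take as unknowns $X[p]_{kj}$ for $k>j$ and $X[p']_{kj}$ for $k<j$. By monotonicity, each $|X[t]_{kj}|$ on the top side is at most the modulus of the corresponding unknown. The conditions are
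\[
 (G[p]X[p])_{kj}=0\quad(k>j),\qquad (G'[p']X[p'])_{kj}=0\quad(k<j).
\]
This linear system has a right-hand side $O(\ep)$, and its matrix is a fixed invertible diagonal matrix plus $O(\ep)$. So it is solvable, and $X[t]=I+O(\ep)$ on the top side.

Put $Y_+=YX$. On the bottom side construct $Y_-$ in the same way, with upper and lower triangularity exchanged. We obtain
\begin{equation}
 Y_+=Y_R\,u_+=Y_L\,l_+,\qquad Y_-=Y_R\,l_-=Y_L\,u_- ,
 \label{tri}
\end{equation}
where $u_\pm$ are upper triangular and $l_\pm$ are lower triangular. The diagonal entries of $u_+$ and $l_-$ tend to one. Those of $l_+$ and $u_-$ have finite nonzero limits.

\emph{Step 3: use of unitarity.} By (\ref{tri}), $S=u_+l_+^{-1}=l_-u_-^{-1}$. The trailing and leading principal minors of $S$ are thus products of ratios of diagonal entries, and they are bounded away from zero. Since $S$ is bounded, Cramer's rule applied to the vanishing entries of $Sl_+$ and $Su_-$ shows that $l_+$ and $u_-$ are bounded. Hence all four triangular matrices and their inverses are bounded. Furthermore,
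\[
 l_-^\dagger u_+=u_-^\dagger\,S^\dagger S\,l_+=u_-^\dagger l_++o(1).
\]
The left side is upper triangular with diagonal tending to one, while $u_-^\dagger l_+$ is lower triangular. Therefore $l_-^\dagger u_+\to I$. Conjugating by $u_+$ gives
\begin{equation}
 u_+l_-^\dagger\to I.
 \label{pos}
\end{equation}

\emph{Step 4: a contour integral.} Let $Z_\pm=Y_\pm e^{\ii\varphi/\ep}$. The matrix $Z_+$ and its inverse are bounded on the upper half of the boundary of the square. On the top side this follows from Step 2. On the right and left half-sides, $Z_+$ equals $\Phi(I+O(\ep))u_+[t]$ and $\Phi(I+O(\ep))l_+[t]$, respectively. There the triangularity and the signs of $\omega_{kj}$ leave only exponentials of modulus at most one. The same holds for $Z_-$ on the lower half. Consequently
\[
 F(t)=Y_+(t)\,Y_-(\bar t)^\dagger=Z_+(t)\,Z_-(\bar t)^\dagger
\]
and $F^{-1}$ are holomorphic in the square and bounded on the upper half of its boundary. By Cauchy's theorem, $\int_{-T}^TF\,dt$ and $\int_{-T}^TF^{-1}dt$ are bounded.

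On the real axis $F=Y_R\,u_+l_-^\dagger\,Y_R^\dagger$. Taking real parts of traces and using (\ref{pos}), we get, in the Hilbert-Schmidt norm,
\[
 \int_{-T}^T\bigl(\|Y_R\|^2+\|Y_R^{-1}\|^2\bigr)\,dt=O(1).
\]
At each fixed $t\in(0,T]$, Lemma \ref{adia}(a) gives $Y_Re^{\ii\varphi/\ep}\to\Phi$. By Fatou's lemma,
\begin{equation}
 \int_0^T\bigl(\|\Phi\|^2+\|\Phi^{-1}\|^2\bigr)\,dt<\infty .
 \label{ltwo}
\end{equation}

\emph{Step 5: conclusion.} The spectral projectors
\[
 \Pi_j=\Phi|j\rangle\langle j|\Phi^{-1}=\prod_{k\ne j}\frac{H-E_k}{E_j-E_k}
\]
are meromorphic at $t=0$, and they are integrable on $(0,T)$ by (\ref{ltwo}). So they have no pole, and $H(0)=\sum_jE_j(0)\Pi_j(0)=0$.
\end{proof}

For the frame (\ref{frame}), $\|\Phi\|^2$ is of order $|t|^{-\alpha}$. The integral (\ref{ltwo}) thus starts to diverge at the same exponent $\alpha=1$ at which (\ref{crit}) fails.

\section{Discussion\label{sdis}}

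\subsection{The meaning of unitarity}

On either side of the EP one can make the evolution exactly unitary by adding a metric-dependent term to the generator, for instance $\ii\ep\dot\Phi\Phi^{-1}$. This does not by itself define a passage, because no such term is integrable at $t=0$. If it were, the conserved metric would have a positive definite limit, and this limit would hermitize $H(0)$. Equation (\ref{se}) needs no extra rule at the interface. For a transparent passage its slow limit agrees, away from $t=0$, with the two exactly unitary evolutions joined level by level. The EP then does not erase the populations.

Theorem \ref{bhao} is consistent with the algebraic content of \cite{passage}. The six Hamiltonians are continuous, and they are hermitizable for $t\ne0$. The theorem shows that these properties do not imply the conservation of inner products across the EP.

\subsection{Limitations}

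All of our statements concern the limit $\ep\to0$. Theorem \ref{general} keeps both spectra as functions of $g$, but it uses an abrupt time dependence, gives no model-independent rate of convergence, and need not preserve ${\cal PT}$ symmetry. Corollary \ref{dense} gives every H\"older exponent below one, but it changes the spectrum in a small neighbourhood of the EP. We have not shown that both advantages can be combined beyond the case of Theorem \ref{bhao}. Theorem \ref{nogo} does not cover levels which meet with equal slopes.

\section{Summary\label{ssum}}

An EP of order $N$ can serve as a unitary interface between any two phases which end in it. The continuity of the Hamiltonian is not enough for this, but it suffices to match the parallel frames as well and to choose the time dependence suitably. Table \ref{tab} collects the results, all of which hold at every $N\ge2$.

\begin{table}[h]
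\caption{Slow passages through an exceptional point}\label{tab}
\centering\small
\begin{tabular}{||l|l|l||}
\hline\hline
Hamiltonian & level splitting & outcome\\
\hline\hline
any two phases, deformed as in (\ref{glued}) & set by (\ref{sched}) & transparent\\
six scenarios of \cite{passage} & $|t|^{1/2}$ & distortion $\ge3^{N-1}$\\
twisted BH $\leftrightarrow$ AO, Eq.~(\ref{twist}) & $|t|^\alpha$, $\alpha<1$ & unitary iff (\ref{crit}) holds\\
twisted BH $\leftrightarrow$ AO, Eq.~(\ref{twist}) & $|t|^\alpha$, $\alpha\ge1$ & never unitary\\
analytic, any Jordan structure & linear, distinct slopes & never unitary\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
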